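\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Zd}{{\mathbb Z}^d}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}

\begin{document}

\title[A short proof of Wiener's lemma for the Beurling algebra]
{A Short Proof of Wiener's Lemma for the Beurling Algebra of Infinite Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Sun's theorem that the Beurling algebra of infinite matrices is inverse-closed in $\cB(\ell^q_w)$ for every $1\le q<\infty$ and every discrete Muckenhoupt $A_q$-weight $w$. The same argument shows that $\ell^q_w$-stability depends on neither $q$ nor $w$. One exponential envelope replaces the usual decomposition into blocks, and the weight enters only through the boundedness of averages over cubes.
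\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$, and write $|k|:=\max(|k_1|,\ldots,|k_d|)$ for $k\in\Zd$. The {\em Beurling algebra} $\cB$, introduced by Sun \cite{sun11}, consists of the complex matrices $A=(a(i,j))_{i,j\in\Zd}$ with
\begin{equation}\label{norm.def}
\|A\|_{\cB}:=\sum_{k\in\Zd}\ \sup_{|i-j|\ge|k|}|a(i,j)|<\infty .
\end{equation}
For $d=1$, the Toeplitz matrices in $\cB$ form a copy of Beurling's algebra $A^*(\mathbb T)$ of periodic functions \cite{blt97,beurling49}.

For a cube $Q\subset\Zd$, let $|Q|$ be its cardinality and let $\langle c\rangle_Q$ be the mean of a sequence $c$ over $Q$. A positive sequence $w$ is a {\em discrete $A_q$-weight}, $1\le q<\infty$, if
\begin{equation}\label{aq.def}
A_q(w):=\sup_Q\ \langle w\rangle_Q\,\big\langle w^{-1/(q-1)}\big\rangle_Q^{\,q-1}<\infty ,
\end{equation}
where the last factor means $\max_Q w^{-1}$ when $q=1$.\footnote{This is the standard definition, and the one used in the proofs of \cite{sun11}. In the defining display of the arXiv version, the exponents $q-1$ and $1/(q-1)$ are interchanged. Our references to numbered statements of \cite{sun11} follow that version.}
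The space $\ell^q_w$ has the norm $\|c\|_{q,w}:=(\sum_i|c(i)|^qw(i))^{1/q}$, and $\cB(\ell^q_w)$ denotes its algebra of bounded operators. A matrix $A\in\cB(\ell^q_w)$ has {\em $\ell^q_w$-stability} if $\|c\|_{q,w}\le C\|Ac\|_{q,w}$ for some constant $C$ and all $c\in\ell^q_w$.

\bigskip

We shall prove the following results of \cite{sun11}. In each of them, $1\le q<\infty$ and $w$ is an arbitrary discrete $A_q$-weight.

\begin{thm}\label{algebra.thm}
The class $\cB$ is a unital Banach algebra, up to an equivalent norm, and it is a subalgebra of $\cB(\ell^q_w)$.
\end{thm}

\begin{thm}\label{stability.thm}
A matrix in $\cB$ with $\ell^q_w$-stability has $\ell^{q'}_{w'}$-stability whenever $1\le q'<\infty$ and $w'$ is a discrete $A_{q'}$-weight.
\end{thm}

The main theorem \cite[Theorem 1.4]{sun11} is Wiener's lemma for $\cB$.

\begin{thm}\label{wiener.thm}
The algebra $\cB$ is inverse-closed in $\cB(\ell^q_w)$: if $A\in\cB$ is invertible in $\cB(\ell^q_w)$, then $A^{-1}\in\cB$.
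\end{thm}

\begin{cor}\label{left.cor}
For $A\in\cB$, $\ell^q_w$-stability is equivalent to the existence of $B\in\cB$ with $BA=I$.
\end{cor}

\bigskip

On unweighted spaces, Wiener's lemma for matrices dominated by a summable convolution kernel goes back to \cite{baskakov90,gkw89,sjostrand95}, and the equivalence of stability for different exponents is treated in \cite{shinsun09,tessera10}. Baskakov and Krishtal \cite[Theorem 8.2]{bk14} prove inverse-closedness for a Beurling class of operators between Banach spaces. In that theory a diagonal is measured by its operator norm. On $\ell^q_w$ the norms of the diagonals of $A\in\cB$ need not be summable, so Theorem \ref{wiener.thm} is not a special case.

The proof of Theorem \ref{wiener.thm} in \cite{sun11} develops Sj\"ostrand's method \cite{sjostrand95}. It takes a partition of unity indexed by a coarse lattice, and estimates commutators separately for near and for distant pairs of blocks. It then normalizes each block by its $w$-mass, compares these masses by doubling, sums a series on the coarse lattice, and returns to $\Zd$. The later works \cite{fss19,shinsun19} obtain polynomial bounds for Beurling algebras on graphs. The weighted theory in \cite{fss19} again passes to a coarse set of vertices and to a second algebra of matrices indexed by it.

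Our proof needs no partition of unity, coarse lattice, block estimates or comparison of $w$-masses. Write $A=P+R$, where $P$ has bandwidth $N$, and consider the envelope
\[
v(x)=\sup_{y\in\Zd}\theta(x-y)\,|Pc(y)|,\qquad \theta(k)=s^{-|k|/N},
\]
with $s$ slightly larger than $1$. Stability implies that $v$ controls the averages of $|c|$ at scale $N$, with a constant independent of $N$. These averages in turn control $Rc$, because the tail $R$ is dominated by a small combination of averages at larger scales. The result is the scalar inequality $v\le\theta*|Ac|+\rho*v$ with a small kernel $\rho$, and a geometric series finishes the proof.

Several ingredients are borrowed. The idea of proving a pointwise bound for $c$ in terms of $Ac$, by a commutator estimate followed by a geometric series, is from \cite{sjostrand95} and \cite[Lemma 4.5]{sun11}. The deductions from that bound also follow \cite{sun11}. Conjugation by a slowly varying exponential is the device of Combes and Thomas \cite{ct73}. Splitting off a small tail is familiar from Newman's proof of the classical Wiener lemma \cite{newman75}, and writing a radially decreasing kernel as a mixture of averages is standard \cite{stein93}. The envelope is modelled on Peetre's maximal function \cite{peetre75} and Tao's frequency envelopes \cite{tao01}. What we add is the use of the envelope of $Pc$ to absorb the tail, in Steps 2 and 3 of Section \ref{stability.section}.

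The argument extends without change to many other sequence spaces; see Remark \ref{spaces.rem}. We do not discuss the companion result \cite[Theorem 5.1]{sun11} on classes with faster decay, which is derived there from Theorem \ref{wiener.thm}.

\section{A class of majorants}

In this section, we describe $\cB$ in terms of averages over cubes. Products, absolute values and inequalities of sequences are understood pointwise, $*$ is convolution on $\Zd$, and $\delta_j$ is the unit sequence at $j$. For $n\ge0$ set
\[
Q_n:=\{k\in\Zd:\ |k|\le n\},\qquad e_n:=|Q_n|^{-1}\chi_{Q_n}.
\]
Let $\cD$ be the class of summable sequences $g(k)=h(|k|)$ with $h$ nonnegative and nonincreasing. These are exactly the sequences
\begin{equation}\label{layer.eq}
g=\sum_{n\ge0}\lambda_ne_n,\qquad \lambda_n\ge0,\qquad \sum_{n\ge0}\lambda_n=\|g\|_1<\infty,
\end{equation}
as one sees by taking $\lambda_n=|Q_n|\,(h(n)-h(n+1))$. A series in $\cD$ whose terms have summable $\ell^1$-norms has its sum in $\cD$.

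We call $g\in\cD$ a {\em majorant} of $A$ if $|a(i,j)|\le g(i-j)$ for all $i,j$. By \eqref{norm.def}, a matrix lies in $\cB$ precisely when it has a majorant, and $\|A\|_{\cB}$ is the smallest $\ell^1$-norm of one.

\begin{prop}
For all integers $m,n$ with $0\le m\le n$,
\begin{equation}\label{averages.eq}
e_m*e_n\le2^de_{m+n}\qquad\text{and}\qquad e_n\le2^d\,e_{2n}*e_m .
\end{equation}
\end{prop}

\begin{proof}
The sequence $e_m*e_n$ is supported in $Q_{m+n}$ and is at most $|Q_n|^{-1}$. The sequence $e_{2n}*e_m$ equals $|Q_{2n}|^{-1}$ on $Q_n$. Now use $|Q_{m+n}|\le|Q_{2n}|\le2^d|Q_n|$.
\end{proof}

\section{Algebraic properties}

In this section, we prove Theorem \ref{algebra.thm} by means of two convolution estimates. From now on we write
\[
\|\cdot\|:=\|\cdot\|_{q,w}\qquad\text{and}\qquad K:=4^dA_q(w)^{1/q}\ge2^d .
\]

\begin{prop}\label{conv.prop}
Let $f,g\in\cD$.
\begin{itemize}
\item[(i)] There is $G\in\cD$ with $f*g\le G$ and $\|G\|_1=2^d\|f\|_1\|g\|_1$.
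\item[(ii)] $\|g*c\|\le K\|g\|_1\|c\|$ for all $c\in\ell^q_w$.
\end{itemize}
\end{prop}

\begin{proof}
For (i), expand $f$ and $g$ as in \eqref{layer.eq} and apply the first inequality in \eqref{averages.eq} to each term.

For (ii), it is enough by \eqref{layer.eq} to treat $g=e_n$. Tile $\Zd$ by translates $Q$ of $Q_n$, and let $Q'$ be the translate of $Q_{2n}$ concentric with $Q$. On $Q$ we have $|e_n*c|\le2^d\langle|c|\rangle_{Q'}$. By H\"older's inequality and \eqref{aq.def},
\[
\sum_Q|e_n*c|^qw\le2^{dq}\langle|c|\rangle_{Q'}^q\sum_{Q'}w
\le2^{dq}A_q(w)\sum_{Q'}|c|^qw .
\]
Each point lies in at most $2^d$ of the cubes $Q'$, so summing over $Q$ gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{algebra.thm}]
Clearly $I\in\cB$. Summing majorants shows that every absolutely convergent series in $\cB$ converges, so $\cB$ is complete. Proposition \ref{conv.prop} gives
\[
\|AB\|_{\cB}\le2^d\|A\|_{\cB}\|B\|_{\cB}\qquad\text{and}\qquad\|Ac\|\le K\|A\|_{\cB}\|c\|
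\]
for $A,B\in\cB$ and $c\in\ell^q_w$. It also shows that the double sum defining $A(Bc)$ converges absolutely, so $A(Bc)=(AB)c$.
\end{proof}

\section{$\ell^q_w$-stability}\label{stability.section}

In this section, we prove the pointwise estimate that yields both Theorem \ref{stability.thm} and Theorem \ref{wiener.thm}.

\begin{thm}\label{pointwise.thm}
If $A\in\cB$ has $\ell^q_w$-stability, then there is $H\in\cD$ such that
\begin{equation}\label{pointwise.eq}
|c|\le H*|Ac|\qquad\text{for all } c\in\ell^q_w .
\end{equation}
\end{thm}

\begin{proof}
After scaling $A$, we may assume that $\|c\|\le\|Ac\|$ for all $c\in\ell^q_w$. Let $g=\sum_n\lambda_ne_n$ be a majorant of $A$. Choose $s>1$ with $K(s^2-1)\|g\|_1\le1/4$, and put
\[
S:=\sum_{m\ge1}m^ds^{1-m},\qquad L:=2Ks^3S .
\]
Then choose $N\ge1$ so large that the two members
\[
r:=\sum_{n>N}\lambda_ne_n,\qquad \rho:=2^dL\sum_{n>N}\lambda_ne_{2n}
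\]
of $\cD$ satisfy $K\|r\|_1\le1/4$ and $K\|\rho\|_1\le1/2$. Write $A=P+R$, where $P$ keeps the entries with $|i-j|\le N$ and $R$ keeps the others. Then $g$ is a majorant of $P$, and $r$ is a majorant of $R$.

Let $\theta(k):=s^{-|k|/N}$ and $\theta_x:=\theta*\delta_x=\theta(\cdot-x)$. Summing over the shells $(m-1)N\le|k|<mN$ gives $\|\theta\|_1\le S|Q_N|$. Thus $\theta\in\cD$, and $0<\|\theta_x\|<\infty$ by Proposition \ref{conv.prop}(ii). Fix $c\in\ell^q_w$ and define
\[
v(x):=\sup_{y\in\Zd}\theta(x-y)\,|Pc(y)|,\qquad x\in\Zd .
\]
Since $v\le\theta*|Pc|$, we have $v\in\ell^q_w$.

\medskip
{\em Step 1: localization.}
Fix $x\in\Zd$ and let $\phi:=\theta_x^2$, so that $0<\phi\le1$. If $|i-j|\le N$, then $|\phi(j)-\phi(i)|\le(s^2-1)\phi(j)$. Hence
\[
|A(\phi c)-\phi\,Pc|\le|P(\phi c)-\phi\,Pc|+|R(\phi c)|
\le\big((s^2-1)g+r\big)*|\phi c| .
\]
By Proposition \ref{conv.prop}(ii), the right side has norm at most $\frac12\|\phi c\|$. Therefore $\|\phi c\|\le\|A(\phi c)\|\le\|\phi\,Pc\|+\frac12\|\phi c\|$. The definition of $v$ gives $|\phi\,Pc|\le v(x)\theta_x$, and so
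\begin{equation}\label{step1.eq}
\|\phi c\|\le2v(x)\|\theta_x\| .
\end{equation}

\medskip
{\em Step 2: the envelope controls averages.}
If $|z-x|\le N$, then $\phi(z)\ge s^{-2}$ and $\theta(y-z)\ge s^{-1}\theta_x(y)$ for all $y$. Keeping only these $z$ in the convolution, we get
\[
s^{-3}|Q_N|\,(e_N*|c|)(x)\ \theta_x(y)\le(\theta*|\phi c|)(y),\qquad y\in\Zd .
\]
Take norms in $y$. By Proposition \ref{conv.prop}(ii) and \eqref{step1.eq}, the right side has norm at most $2KS|Q_N|\,v(x)\|\theta_x\|$. The factor $|Q_N|\,\|\theta_x\|$ cancels, and since $x$ was arbitrary,
\begin{equation}\label{step2.eq}
e_N*|c|\le Lv .
\end{equation}

\medskip
{\em Step 3: the envelope controls the tail.}
By the second inequality in \eqref{averages.eq} and by \eqref{step2.eq},
\[
|Rc|\le r*|c|\le2^d\sum_{n>N}\lambda_n\,e_{2n}*e_N*|c|\le\rho*v .
\]
Thus $|Pc|\le|Ac|+\rho*v$. From $\theta(a)\theta(b)\le\theta(a+b)$ we get $\theta(x-y)v(y-k)\le v(x-k)$ for all $x,y,k$. Multiplying by $\rho(k)$ and summing over $k$ gives $\theta(x-y)(\rho*v)(y)\le(\rho*v)(x)$. Consequently
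\[
\theta(x-y)|Pc(y)|\le(\theta*|Ac|)(x)+(\rho*v)(x),
\]
and the supremum over $y$ yields
\begin{equation}\label{step3.eq}
v\le\theta*|Ac|+\rho*v .
\end{equation}

\medskip
{\em Step 4: iteration.}
Let $\rho^{*m}$ be the $m$-th convolution power of $\rho$, with $\rho^{*0}=\delta_0$. Applying \eqref{step3.eq} $M$ times gives
\[
v\le\sum_{m=0}^{M-1}\rho^{*m}*\theta*|Ac|+\rho^{*M}*v .
\]
The last term has norm at most $2^{-M}\|v\|$, so it tends to zero pointwise. Since $2^d\|\rho\|_1\le1/2$, Proposition \ref{conv.prop}(i) gives $G_m\in\cD$ with $\rho^{*m}*\theta\le G_m$ and $\|G_m\|_1\le2^{-m}\|\theta\|_1$. Finally, $|c|\le|Q_N|\,e_N*|c|\le L|Q_N|\,v$ by \eqref{step2.eq}. Hence \eqref{pointwise.eq} holds with $H:=L|Q_N|\sum_{m\ge0}G_m\in\cD$, which does not depend on $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability.thm}]
Finitely supported sequences $c$ satisfy \eqref{pointwise.eq}. For them, Proposition \ref{conv.prop}(ii), applied in $\ell^{q'}_{w'}$, gives
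\[
\|c\|_{q',w'}\le4^dA_{q'}(w')^{1/q'}\|H\|_1\|Ac\|_{q',w'} .
\]
These sequences are dense in $\ell^{q'}_{w'}$, and $A$ is bounded on that space, so the inequality holds for all $c\in\ell^{q'}_{w'}$.
\end{proof}

\section{Inverse-closedness}

In this section, we deduce the main theorem and its corollary, and we record which properties of $\ell^q_w$ were used.

\subsection{Proof of Theorem \ref{wiener.thm}}
An invertible $A$ has $\ell^q_w$-stability. Let $B=(b(i,j))$ be the matrix whose $j$-th column is $A^{-1}\delta_j\in\ell^q_w$. Applying \eqref{pointwise.eq} to this column gives
\[
|b(i,j)|\le(H*\delta_j)(i)=H(i-j),
\]
so $B\in\cB$. The identity $AB=I$ holds for matrices, and hence for operators by Theorem \ref{algebra.thm}. Therefore $A^{-1}=B\in\cB$. \qed

\subsection{Proof of Corollary \ref{left.cor}}
A left inverse in $\cB$ is bounded on $\ell^q_w$, which gives stability. Conversely, let $A$ have $\ell^q_w$-stability. By Theorem \ref{stability.thm} it is bounded below on the unweighted space $\ell^2$, so $A^*A$ is invertible on $\ell^2$. The conjugate transpose $A^*$ has the same majorants as $A$, so $A^*A\in\cB$. By Theorem \ref{wiener.thm} for $\ell^2$, the left inverse $(A^*A)^{-1}A^*$ belongs to $\cB$. \qed

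\subsection{Other sequence spaces}
The Muckenhoupt condition was used only once, to bound the operators $c\mapsto e_n*c$.

\begin{rem}\label{spaces.rem}
Let $X$ be a Banach space of sequences on $\Zd$ that contains every $\delta_j$. Assume that $X$ is solid: if $c\in X$ and $|c'|\le|c|$, then $c'\in X$ and $\|c'\|_X\le\|c\|_X$. Assume also that, for some $K\ge2^d$,
\begin{equation}\label{X.eq}
\|e_n*c\|_X\le K\|c\|_X\qquad\text{for all } n\ge0 \text{ and } c\in X .
\end{equation}
Convergence in $X$ implies pointwise convergence, because $|c(j)|\,\|\delta_j\|_X\le\|c\|_X$. So \eqref{layer.eq} and \eqref{X.eq} give Proposition \ref{conv.prop}(ii) for $X$. The proofs of Theorems \ref{algebra.thm}, \ref{pointwise.thm} and \ref{wiener.thm} then apply word for word, and $\cB$ is an inverse-closed subalgebra of $\cB(X)$. This includes $X=\ell^\infty$.

Condition \eqref{X.eq} is also necessary for $\cB$ to embed continuously in $\cB(X)$, since each matrix $(e_n(i-j))_{i,j\in\Zd}$ has norm one in $\cB$. For solid spaces containing the unit sequences, a continuous embedding of $\cB$ is therefore always inverse-closed.
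\end{rem}

\begin{thebibliography}{99}

\bibitem{baskakov90} A. G. Baskakov, Wiener's theorem and the asymptotic estimates of the elements of inverse matrices, {\em Funct. Anal. Appl.} {\bf 24} (1990), 222--224.

\bibitem{bk14} A. G. Baskakov and I. A. Krishtal, Memory estimation of inverse operators, {\em J. Funct. Anal.} {\bf 267} (2014), 2551--2605; arXiv:1103.2748.

\bibitem{blt97} E. S. Belinskii, E. R. Liflyand and R. M. Trigub, The Banach algebra $A^*$ and its properties, {\em J. Fourier Anal. Appl.} {\bf 3} (1997), 103--129.

\bibitem{beurling49} A. Beurling, On the spectral synthesis of bounded functions, {\em Acta Math.} {\bf 81} (1949), 225--238.

\bibitem{ct73} J. M. Combes and L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, {\em Comm. Math. Phys.} {\bf 34} (1973), 251--270.

\bibitem{fss19} Q. Fang, C. E. Shin and Q. Sun, Polynomial control on weighted stability bounds and inversion norms of localized matrices on simple graphs, arXiv:1909.08409.

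\bibitem{gkw89} I. Gohberg, M. A. Kaashoek and H. J. Woerdeman, The band method for positive and strictly contractive extension problems: an alternative version and new applications, {\em Integral Equations Operator Theory} {\bf 12} (1989), 343--382.

\bibitem{newman75} D. J. Newman, A simple proof of Wiener's $1/f$ theorem, {\em Proc. Amer. Math. Soc.} {\bf 48} (1975), 264--265.

\bibitem{peetre75} J. Peetre, On spaces of Triebel--Lizorkin type, {\em Ark. Mat.} {\bf 13} (1975), 123--130.

\bibitem{shinsun09} C. E. Shin and Q. Sun, Stability of localized operators, {\em J. Funct. Anal.} {\bf 256} (2009), 2417--2439; arXiv:0811.1612.

\bibitem{shinsun19} C. E. Shin and Q. Sun, Polynomial control on stability, inversion and powers of matrices on simple graphs, {\em J. Funct. Anal.} {\bf 276} (2019), 148--182; arXiv:1705.07385.

\bibitem{sjostrand95} J. Sj\"ostrand, Wiener type algebras of pseudodifferential operators, {\em S\'eminaire sur les \'Equations aux D\'eriv\'ees Partielles} 1994--1995, Exp. No. IV, \'Ecole Polytechnique, Palaiseau, 1995.

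\bibitem{stein93} E. M. Stein, {\em Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{sun11} Q. Sun, Wiener's lemma for infinite matrices II, {\em Constr. Approx.} {\bf 34} (2011), 209--235; arXiv:1001.1457.

\bibitem{tao01} T. Tao, Global regularity of wave maps I. Small critical Sobolev norm in high dimension, {\em Internat. Math. Res. Notices} (2001), no. 6, 299--328.

\bibitem{tessera10} R. Tessera, Left inverses of matrices with polynomial decay, {\em J. Funct. Anal.} {\bf 259} (2010), 2793--2813; arXiv:0801.1532.

\end{thebibliography}

\end{document}
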